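\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{THM}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\hyp}{\mathbb H}
\newcommand{\reals}{\mathbb R}
\newcommand{\vnN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\TAn}{T^{An}_{(2)}}
\newcommand{\TTop}{T^{Top}_{(2)}}
\newcommand{\vntr}{\operatorname{tr}_\Gamma}
\newcommand{\vndet}{\operatorname{det}_\Gamma}
\newcommand{\zdet}{\operatorname{det}^{\zeta}_\Gamma}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\im}{im}

\title{A short proof of the $L^2$-Cheeger--M\"uller theorem\\ for hyperbolic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
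\maketitle

\begin{abstract}
Wa{\ss}ermann showed that the analytic and the topological $L^2$-torsion of an odd-dimensional hyperbolic manifold of finite volume agree when twisted by a representation of the isometry group. The untwisted case is due to L\"uck and Schick. We deduce the theorem from the known one for closed manifolds by doubling. The necessary control of the spectrum near zero comes from playing a cut-off estimate against a bi-Lipschitz estimate. No analysis on manifolds with boundary is needed.
\end{abstract}

\section{Introduction}

Fix an odd integer $n\ge 3$ and a torsion-free lattice $\Gamma$ in $G=\SO_0(n,1)$, so that $M=\Gamma\backslash\hyp^n$ is an arbitrary complete oriented hyperbolic $n$-manifold of finite volume. Let $\rho\colon G\to\GL(V)$ be an irreducible representation on a finite-dimensional complex vector space. The flat bundle $\hyp^n\times V$ carries the admissible Hermitian metric $h$ of Matsushima and Murakami \cite{MM}, which is invariant under the diagonal action of $G$.

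Two numbers are attached to these data. The analytic $L^2$-torsion $\TAn(M,\rho)$ is built from the heat kernel of $\hyp^n$, and its logarithm is $\Vol(M)$ times a constant depending only on $\rho$. The topological $L^2$-torsion $\TTop(M,\rho)$ is built from a finite CW-model of $M$, and its existence is part of what has to be proved. We give a new proof of the main theorem of \cite{W1}.

\begin{THM}[Theorem \ref{main}]\label{A}
The twisted cellular $L^2$-cochain complex of $(M,\rho)$ is $L^2$-acyclic and has positive Novikov--Shubin invariants, and
\[ \TTop(M,\rho)=\TAn(M,\rho). \]
\end{THM}

On closed manifolds, the equality of the two torsions was proved for unitary coefficients by Burghelea, Friedlander, Kappeler and McDonald \cite{BFKM}. It was extended to unimodular coefficients by Braverman, Carey, Farber and Mathai \cite{BCFM}, building on \cite{BFK}, and by Zhang \cite{Zhang}. L\"uck and Schick \cite{LS} treated manifolds with cusps for trivial $\rho$, and Wa{\ss}ermann \cite{W1} extended their method to all $\rho$.

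That method exhausts $M$ by compact manifolds with boundary. In the twisted case it requires a Cheeger--M\"uller theorem for such manifolds \cite{W2}, a proof that the boundary anomaly tends to zero, and heat expansions at the boundary. It also requires a uniform bound for the spectrum near zero. This is obtained from a Mayer--Vietoris sequence of Sobolev complexes and from chain homotopies that correct the boundary conditions, with all operator norms tracked along the exhaustion.

We avoid all of these steps. We cut the cusps at height $R$, double, and smooth the crease. The result is a closed manifold $N_R$ with a $\Gamma$-covering, and it has the following two properties.

\begin{THM}[Theorems \ref{uniform} and \ref{limit}]\label{B}
The spectral density functions $F_R$ of the twisted de Rham complexes of these coverings satisfy $F_R(\lambda)\le C\lambda^\beta$ for $0<\lambda\le1$, with $C,\beta>0$ independent of $R$. Moreover,
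\[ \lim_{R\to\infty}\TAn(N_R,\rho)=\TAn(M,\rho)^2. \]
\end{THM}

\begin{THM}[Proposition \ref{top}]\label{C}
For every $R\ge3$ one has $\TTop(N_R,\rho)=\TTop(M,\rho)^2$.
\end{THM}

Theorem \ref{A} follows by applying the theorem for closed manifolds to $N_R$. The heart of the matter is the uniform bound, which results from two elementary inequalities:
\[
F_R(\lambda)\le C\bigl(\lambda+e^{-R}\lambda^{-2}\bigr),
\qquad\qquad
F_R(\lambda)\le F_S\bigl(e^{cS}\lambda\bigr)\quad(R\le S).
\]
The first holds because $N_R$ is hyperbolic outside a set of volume $O(e^{-R})$. The second holds because $N_R$ and $N_S$ are $e^{O(S)}$-bi-Lipschitz. The first inequality alone says nothing when $\lambda$ is very small compared with $e^{-R}$. In that range the second lets us replace $R$ by a multiple of $\log(1/\lambda)$, at the price of a smaller exponent.

Several ideas are borrowed. The plan of approximating $M$ by compact manifolds, separating small from large times, and dominating the large times by a uniform power bound is that of \cite{LS}. For ordinary torsion, degenerating a closed manifold to one with cusps is the approach of Albin, Rochon and Sher \cite{ARS} and of M\"uller and Rochon \cite{MR}. That sets of small volume contribute little to $\Gamma$-traces is a principle of Cheeger and Gromov \cite{CG}. The second inequality above is the comparison argument of Gromov and Shubin \cite{GS}, and Lemma \ref{heat} follows Cheeger, Gromov and Taylor \cite{CGT}. What we add is the combination of the two inequalities, which makes the reduction to closed manifolds short.

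Section \ref{prelim} fixes the definitions. Section \ref{known} states the results on $L^2$-invariants that we quote, none of which is taken from \cite{LS,W1,W2}. In Section \ref{doubles} we construct $N_R$ and derive Theorems \ref{C} and \ref{A} from Theorem \ref{B}. Sections \ref{small} and \ref{large} prove Theorem \ref{B}.

\section{Preliminaries}\label{prelim}

\subsection{Traces and spectral density functions}

We use the language of Hilbert $\vnN(\Gamma)$-modules \cite[Chapters 1--3]{Lbook}. For a bounded equivariant operator $A$, put $\|A\|_2=\vntr(A^*A)^{1/2}\in[0,\infty]$. This satisfies the triangle inequality, and
\[ \|A^*\|_2=\|A\|_2,\qquad \|AA'\|_2\le\|A\|\,\|A'\|_2,\qquad \|AA'\|_2\le\|A\|_2\,\|A'\|. \]
The spectral density function of a closed, densely defined equivariant operator $A$ is $F(A,\lambda)=\vntr\one_{[0,\lambda]}(|A|)$. By the minimax principle \cite[Lemma 2.3]{Lbook},
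\begin{equation}\label{minimax}
F(A,\lambda)=\sup\{\dim_\Gamma W:\ \|Aw\|\le\lambda\|w\|\text{ for all }w\in W\},
\end{equation}
where $W$ ranges over the closed invariant subspaces contained in the domain of $A$.

A Hilbert cochain complex with differential $d$ is $L^2$-acyclic with positive Novikov--Shubin invariants if and only if
\begin{equation}\label{decay}
F(d+d^*,\lambda)=O(\lambda^\beta)\quad\text{as }\lambda\to0,\text{ for some }\beta>0.
\end{equation}
Such a complex is of determinant class. Condition \eqref{decay} is invariant under chain homotopy equivalence \cite[Proposition 4.1]{GS}, and hence passes to direct summands.

\subsection{Analytic $L^2$-torsion}

Let $Y$ be a complete Riemannian $n$-manifold without boundary on which $\Gamma$ acts freely, properly and isometrically, with quotient of finite volume. Give the flat bundle $Y\times V$ a Hermitian metric invariant under the diagonal action of $\Gamma$. On $V$-valued $L^2$-forms we have the closure $d$ of the exterior derivative, the self-adjoint operator $D=d+d^*$, and $\Delta=D^2=\bigoplus_p\Delta_p$. Smooth compactly supported forms are a core for $D$. Write $k_p^Y(t,y)$ for the trace of the kernel of $e^{-t\Delta_p}$ at $(y,y)$. It is nonnegative and nonincreasing in $t$, and
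\[ \theta_p(t):=\vntr e^{-t\Delta_p}=\int_{\Gamma\backslash Y}k_p^Y(t,y)\,dy. \]
Suppose that $\theta_p(t)=\sum_{0\le j<n/2}A_{p,j}\,t^{j-n/2}+O(t^{1/2})$ as $t\to0$, and that $\int_1^\infty\theta_p(t)\,dt/t<\infty$. Then $\Delta_p$ is injective. Let $\zeta_p(z)$ be the meromorphic continuation of $\Gamma(z)^{-1}\int_0^1t^{z-1}\theta_p(t)\,dt$. Since $1/\Gamma(z)=z+O(z^2)$ and $n$ is odd,
\begin{equation}\label{zeta}
\zeta_p'(0)=\int_0^1\Bigl(\theta_p(t)-\sum_{j<n/2}A_{p,j}\,t^{j-n/2}\Bigr)\frac{dt}t+\sum_{j<n/2}\frac{A_{p,j}}{j-n/2}.
\end{equation}
One defines
\begin{align}
\log\zdet\Delta_p&=-\zeta_p'(0)-\int_1^\infty\theta_p(t)\,\frac{dt}t,\label{det}\\
\log\TAn(\Gamma\backslash Y,\rho)&=\frac12\sum_p(-1)^{p+1}p\,\log\zdet\Delta_p.\label{antor}
\end{align}
The $\Gamma$-covering $Y$ is always understood to be part of the data. It need not be simply connected.

\subsection{Topological $L^2$-torsion}

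Let $X$ be a finite free $\Gamma$-CW complex. Choose a basis of $V$ and an oriented cell in each orbit. Consider the finitely supported $V$-valued cochains with the diagonal $\Gamma$-action, and declare the $\Gamma$-translates of the cochains $\text{cell}\otimes\text{basis vector}$ to be orthonormal. The completion is a Hilbert complex $C^*_{(2)}(X,\rho)$. We call $X$ \emph{det-acyclic} if this complex is $L^2$-acyclic and of determinant class. In that case $\TTop(\Gamma\backslash X,\rho)$ is defined by \eqref{antor}, with the Fuglede--Kadison determinants $\vndet\Delta_p$ of the cellular Laplacians in place of $\zdet\Delta_p$.

We have $\det\rho=1$ because $G$ is perfect, and $\Wh(\Gamma)=0$ by \cite{FJ}. Hence the torsion is independent of all choices and depends only on the $\Gamma$-homotopy type of $X$ \cite[Theorem 6.7]{Ltwist}. For $\TTop(M,\rho)$ one takes any $X$ that is $\Gamma$-homotopy equivalent to $\hyp^n$.

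\section{Known results on $L^2$-invariants}\label{known}

\subsection{Rules for the topological torsion}

The following rules hold for arbitrary countable groups and coefficients with $|\det|=1$; see \cite[Theorems 3.35, 3.93 and 3.105]{Lbook} and \cite[Theorem 6.7]{Ltwist}.

\begin{proposition}\label{rules}
\begin{enumerate}
\item Suppose that $X$ is the union of invariant subcomplexes $X_1,X_2$ with intersection $X_0$, and that $X_0,X_1,X_2$ are det-acyclic. Then so is $X$, and the torsions satisfy $T(X)\,T(X_0)=T(X_1)\,T(X_2)$.
\item Induction from a subgroup preserves det-acyclicity and torsion.
\item A complex is det-acyclic if and only if it is so over a subgroup of finite index $k$. Restriction to that subgroup raises the torsion to the $k$-th power.
\item Let $0\to V'\to V\to V''\to0$ be an exact sequence of representations. If $X$ is det-acyclic for $V'$ and $V''$, then it is so for $V$, and the torsions multiply.
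\item For $k\ge1$, the $\mathbb Z^k$-space $\reals^k$ with trivial coefficients is det-acyclic and has torsion $1$.
\end{enumerate}
\end{proposition}

\subsection{Closed manifolds}

\begin{theorem}\label{closed}
Let $Y$ be as in Section \ref{prelim}, and suppose that it is connected and that $\Gamma\backslash Y$ is closed. Triangulate $Y$ equivariantly.
\begin{enumerate}
\item {\rm\cite{Shubin,Farber}} The twisted $L^2$-de Rham complex of $Y$ is chain homotopy equivalent to $C^*_{(2)}(Y,\rho)$.
\item {\rm\cite{BCFM,Zhang}} If these complexes are $L^2$-acyclic and of determinant class, and the Hermitian metric on $Y\times V$ has constant determinant, then
\[ \TAn(\Gamma\backslash Y,\rho)=\TTop(\Gamma\backslash Y,\rho). \]
\end{enumerate}
\end{theorem}

In the terminology of \cite{BCFM}, part (2) concerns the unimodular flat Hilbertian bundle with fibre $\ell^2(\Gamma)\otimes V$ over an odd-dimensional manifold. In the formula of \cite{Zhang}, the defect is an integral against the logarithmic derivative of the determinant of the metric, and so it vanishes.

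\subsection{The heat kernel of hyperbolic space}

By homogeneity, $k_p^{\hyp^n}(t,y)=k_p(t)$ does not depend on $y$. Since $n$ is odd, $G$ has no discrete series. Kuga's lemma and the Plancherel formula therefore give a finite sum
\begin{equation}\label{plancherel}
k_p(t)=\sum_\sigma\int_\reals e^{-t(\nu^2+c_\sigma)}\mu_\sigma(\nu)\,d\nu ,
\end{equation}
where the $c_\sigma$ are real numbers and the $\mu_\sigma$ are nonzero, nonnegative polynomials. The sum runs over the irreducible $\SO(n-1)$-constituents of $\Lambda^p\reals^n\otimes V$. See \cite[Sections 2 and 9]{MP}, \cite[Section 5]{BV} and, for trivial $\rho$, \cite{Olbrich}.

As $k_p$ is nonincreasing and all terms in \eqref{plancherel} are positive, no $c_\sigma$ is negative. Substituting $\nu/\sqrt t$ for $\nu$ gives
\begin{equation}\label{hypdecay}
k_p(t)\le Ct^{-1/2}\qquad(t\ge1).
\end{equation}
In particular $\TAn(M,\rho)$ is defined. Let $F_\infty$ be the spectral density function of $D$ on $\hyp^n$ with respect to $\Gamma$. From $\one_{[0,2\lambda]}(|D|)\le e^4e^{-\Delta/\lambda^2}$ we obtain
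\begin{equation}\label{hypdensity}
F_\infty(2\lambda)\le C\lambda\qquad(0<\lambda\le1).
\end{equation}

\section{The doubles and their flat bundles}\label{doubles}

The metric $h$ has constant determinant, because it is $G$-invariant and $\det\rho=1$. So if $M$ is closed, Theorem \ref{A} follows from \eqref{hypdensity} and Theorem \ref{closed}. From now on $M$ is noncompact. The letters $C,c$ denote positive constants that depend only on $M$, $\rho$ and the function $\phi$ chosen below. The value of $C$ may change from line to line.

By the structure of cusps \cite{BP}, we can write
\[ M=M_0\cup\bigl([0,\infty)\times\Sigma\bigr),\qquad g=dr^2+e^{-2r}g_\Sigma\ \text{ on }[0,\infty)\times\Sigma, \]
where $M_0$ is compact and its boundary $(\Sigma,g_\Sigma)$ is a closed flat manifold. The components of $\Sigma$ need not be tori. Put $M_R=M_0\cup([0,R]\times\Sigma)$, and indicate preimages in $\hyp^n$ by a tilde.

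Fix a smooth function $\phi\colon\reals\to[0,\infty)$ with $\phi(s)=|s|$ for $|s|\ge1$ and $\phi\le1$ on $[-1,1]$. For $R\ge3$ define the closed manifold
\[ N_R=M_0\cup\bigl([-R,R]\times\Sigma\bigr)\cup M_0 . \]
Its metric $g_R$ is $g$ on both copies of $M_0$ and $ds^2+e^{-2(R-\phi(s))}g_\Sigma$ on the cylinder. Let $f_R\colon N_R\to M$ be the smooth map that is the identity on both copies of $M_0$ and sends $(s,x)$ to $(R-\phi(s),x)$. Pulling back $\hyp^n\to M$ along $f_R$ gives a connected $\Gamma$-covering $Y_R\to N_R$ and an equivariant map $\tilde f_R\colon Y_R\to\hyp^n$. We give $Y_R\times V$ the metric $h_R=\tilde f_R^*h$, which again has constant determinant.

We call $\{|s|<1\}$ the \emph{neck}. The map $\tilde f_R$ identifies its complement in $Y_R$, together with both metrics, with two disjoint copies of $\widetilde M_{R-1}$. Two balls will be called \emph{isomorphic} if there is a centre-preserving isometry between them that lifts to an isomorphism of flat Hermitian bundles.

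\begin{lemma}\label{geometry}
\begin{enumerate}
\item For $0\le L\le R-1$, the complement of $M_L$ in $M$ and the complement of the two copies of $M_L$ in $N_R$ have volume at most $Ce^{-L}$. In particular $\Vol(N_R)\le C$.
\item Every unit ball in $\hyp^n$ or in $Y_R$ is isomorphic to a unit ball in $Y_3$.
\item There is an equivariant diffeomorphism $\Phi_R\colon Y_3\to Y_R$ such that
\[ e^{-CR}g_3\le\Phi_R^*g_R\le e^{CR}g_3,\qquad e^{-CR}h_3\le\Phi_R^*h_R\le e^{CR}h_3. \]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The cross-section at height $r$ has volume $e^{-(n-1)r}\Vol(\Sigma)$. Integrate over $r\ge L$, and note that the neck has length $2$ and lies at heights $r\ge R-1$.

(2) All unit balls in $\hyp^n$ are isomorphic via $G$. A unit ball in $Y_R$ that misses the neck is one of these, and $Y_3$ contains such a ball. A unit ball that meets the neck lies in a component $[-3,3]\times\reals^{n-1}$ of $\{|s|\le3\}$. In the corresponding horospherical coordinates on $\hyp^n$, the map $a(r,x)=(r+3-R,e^{3-R}x)$ belongs to $G$. Hence $(s,x,v)\mapsto(s,e^{3-R}x,\rho(a)v)$ identifies this component, with its flat Hermitian bundle, with the corresponding one in $Y_3$.

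(3) Choose a diffeomorphism $\psi\colon[-3,3]\to[-R,R]$ with $1\le\psi'\le R$ and with $\psi'=1$ near the endpoints. Let $\Phi_R$ be the identity on both copies of $\widetilde M_0$ and $(s,x)\mapsto(\psi(s),x)$ on the cylinders. The heights $3-\phi(s)$ and $R-\phi(\psi(s))$ both lie in $[0,R]$. This gives the bound for $g_R$, and it shows that $\tilde f_3(y)$ and $\tilde f_R(\Phi_Ry)$ are at distance at most $R$. By $G$-invariance, $h^{-1}dh$ has constant pointwise norm. So $h$ changes by a factor of at most $e^{CR}$ along a path of length at most $R$.
\end{proof}

Let $D_R$ be the operator $d+d^*$ on $Y_R$, and put $F_R(\lambda)=F(D_R,\lambda)$. The next two theorems are proved in Sections \ref{small} and \ref{large}.

\begin{theorem}\label{uniform}
There are $C,\beta>0$ such that $F_R(\lambda)\le C\lambda^\beta$ for all $R\ge3$ and $0<\lambda\le1$.
\end{theorem}

\begin{theorem}\label{limit}
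One has $\lim_{R\to\infty}\TAn(N_R,\rho)=\TAn(M,\rho)^2$.
\end{theorem}

We first show how they imply the main result.

\begin{proposition}\label{top}
The complex $C^*_{(2)}(\widetilde M_R,\rho)$ satisfies \eqref{decay}, and $\TTop(N_R,\rho)=\TTop(M,\rho)^2$.
\end{proposition}

\begin{proof}
As a $\Gamma$-space, $Y_R$ is the double $\widetilde M_R\cup_{\widetilde\Sigma}\widetilde M_R$, and we triangulate it as such. Its cellular complex satisfies \eqref{decay}, by Theorems \ref{uniform} and \ref{closed}(1). Folding retracts $Y_R$ onto $\widetilde M_R$. So the cellular complex of $\widetilde M_R$ is a direct summand, and it satisfies \eqref{decay} too.

Since $\widetilde M_R$ is $\Gamma$-homotopy equivalent to $\hyp^n$, by Proposition \ref{rules}(1) it remains to show that $\widetilde\Sigma$ is det-acyclic with torsion $1$. The space $\widetilde\Sigma$ is a finite disjoint union of induced spaces $\Gamma\times_{\Gamma'}\reals^{n-1}$, where $\Gamma'$ is a cusp subgroup. By Bieberbach's theorem, the translations in $\Gamma'$ form a subgroup $\Lambda\cong\mathbb Z^{n-1}$ of finite index. Its elements are unipotent in the semisimple group $G$, so $\rho(\Lambda)$ consists of commuting unipotent matrices. Thus $V$ has a $\Lambda$-invariant full flag with trivial quotients. The claim now follows from parts (5), (4), (3) and (2) of Proposition \ref{rules}, in that order.
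\end{proof}

\begin{theorem}\label{main}
The pair $(M,\rho)$ is topologically $L^2$-acyclic with positive Novikov--Shubin invariants, and $\TTop(M,\rho)=\TAn(M,\rho)$.
\end{theorem}

\begin{proof}
The first assertion is contained in Proposition \ref{top}. By that proposition and Theorem \ref{closed}(2), which applies because of Theorem \ref{uniform},
\[ \TTop(M,\rho)^2=\TTop(N_R,\rho)=\TAn(N_R,\rho)\qquad\text{for all }R\ge3. \]
Let $R\to\infty$, use Theorem \ref{limit}, and take positive square roots.
\end{proof}

\section{Convergence for small times}\label{small}

We need the usual local properties of heat kernels, with constants that do not depend on $R$.

\begin{lemma}\label{heat}
Let $Y$ and $Y'$ each be $\hyp^n$ or one of the $Y_R$, and let $y\in Y$, $y'\in Y'$.
\begin{enumerate}
\item If $L\ge1$ and the balls of radius $L$ about $y$ and $y'$ are isomorphic, then
\[ |k_p^Y(t,y)-k_p^{Y'}(t,y')|\le Ce^{-L^2/(64t)}\qquad(t>0). \]
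\item There are coefficients $a_{p,j}(y)$ with $|a_{p,j}(y)|\le C$, depending only on the isomorphism class of the unit ball about $y$, such that
\[ \Bigl|k_p^Y(t,y)-\sum_{j<n/2}a_{p,j}(y)\,t^{j-n/2}\Bigr|\le Ct^{1/2}\qquad(0<t\le1). \]
\item $k_p^Y(t,y)\le C\max(1,t^{-n/2})$ for all $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Identify the two balls, and let $B$ be the concentric ball of radius $1/4$. With $w_t(u)=(4\pi t)^{-1/2}e^{-u^2/(4t)}$, the spectral theorem gives
\[ \Delta^me^{-t\Delta}=(-1)^m\int_\reals w_t^{(2m)}(u)\cos(uD)\,du. \]
The wave equation has unit propagation speed. So for $|u|\le L/2$, the operators $\cos(uD)$ of $Y$ and $Y'$ agree on forms supported in $B$. For $0\le m\le2n$, the operator $K_m=\one_B(\Delta^me^{-t\Delta}-\Delta'^me^{-t\Delta'})\one_B$ therefore satisfies
\[ \|K_m\|\le2\int_{|u|\ge L/2}|w_t^{(2m)}(u)|\,du\le Ct^{-m}e^{-L^2/(32t)}\le Ce^{-L^2/(64t)}. \]
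Interior elliptic regularity and the Sobolev inequality give
\[ |\omega(y)|\le C\bigl(\|\omega\|_{L^2(B)}+\|\Delta^n\omega\|_{L^2(B)}\bigr) \]
for smooth forms $\omega$. The constant is uniform by Lemma \ref{geometry}(2) and the compactness of $N_3$. Applying this in each variable of the kernel of $K_0$ yields $|K_0(y,y)|\le C(\|K_0\|+\|K_n\|+\|K_{2n}\|)$, which proves (1).

(2) On $Y_3$, which covers a closed manifold, this is the classical local heat expansion \cite{BGV,Lott}. It transfers to $Y$ by Lemma \ref{geometry}(2) and part (1) with $L=1$.

(3) This follows from (2) for $t\le1$, and then from monotonicity in $t$.
\end{proof}

From now on, $\theta_p$, $A_{p,j}$ and $\zeta_p$ refer to $\hyp^n$, and $\theta_p^R$, $A_{p,j}^R$ and $\zeta_p^R$ refer to $Y_R$. The numbers $A_{p,j}$ and $A^R_{p,j}$ are the integrals of $a_{p,j}$ over $M$ and $N_R$.

\begin{proposition}\label{smallconv}
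As $R\to\infty$, one has $\theta_p^R(t)\to2\theta_p(t)$ for each $t>0$, and $(\zeta_p^R)'(0)\to2\zeta_p'(0)$.
\end{proposition}

\begin{proof}
Let $R\ge4$. At each point of the two copies of $\widetilde M_{R/2}$ in $Y_R$, the ball of radius $R/2-1$ misses the neck, and so it is isomorphic to a ball in $\hyp^n$. The complement of these copies in $N_R$, like that of $M_{R/2}$ in $M$, has volume at most $Ce^{-R/2}$. Lemma \ref{heat} thus gives
\begin{align*}
|\theta_p^R(t)-2\theta_p(t)|&\le Ce^{-(R/2-1)^2/(64t)}+C\max(1,t^{-n/2})\,e^{-R/2},\\
|A_{p,j}^R-2A_{p,j}|&\le Ce^{-R/2}.
\end{align*}
Both bounds tend to zero. By Lemma \ref{heat}(2) and $\Vol(N_R)\le C$, the integrand of \eqref{zeta} for $Y_R$ is at most $Ct^{-1/2}$ in absolute value, uniformly in $R$. Dominated convergence finishes the proof.
\end{proof}

\section{Convergence for large times}\label{large}

\subsection{Two inequalities for the spectrum near $0$}

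The first inequality compares $Y_R$ with hyperbolic space by cutting off the neck.

\begin{lemma}\label{cutoff}
For $R\ge3$ and $0<\lambda\le1$ one has $F_R(\lambda)\le C(\lambda+e^{-R}\lambda^{-2})$.
\end{lemma}

\begin{proof}
Let $Z$ be the disjoint union of two copies of $\hyp^n$, with operator $D_Z=d+d^*$, and put
\[ P=\one_{[0,\lambda]}(|D_R|),\qquad Q=\one_{[0,2\lambda]}(|D_Z|),\qquad U=\{|s|<2\}\subset Y_R. \]
Then $\|P\|_2^2=F_R(\lambda)$, and $\|Q\|_2^2=2F_\infty(2\lambda)\le C\lambda$ by \eqref{hypdensity}. Since $P\le e\cdot e^{-D_R^2}$, Lemmas \ref{heat}(3) and \ref{geometry}(1) show that $\|P\|_2$ is finite and that
\begin{equation}\label{neck}
\|\one_UP\|_2^2=\vntr(\one_UP\one_U)\le e\sum_p\int_{\Gamma\backslash U}k_p^{Y_R}(1,y)\,dy\le Ce^{-R}.
\end{equation}

Choose a smooth $\Gamma$-invariant function $\chi\colon Y_R\to[0,1]$ that vanishes near $\{|s|\le1\}$, equals $1$ outside $U$, and satisfies $|d\chi|\le2$. For a form $\omega$ on $Y_R$, the form $\chi\omega$ is supported in the interiors of the two copies of $\widetilde M_{R-1}$. We may therefore regard it as a form $J\omega$ on $Z$. The operator $J$ is an equivariant contraction, and it maps the domain of $D_R$ into that of $D_Z$. Moreover, $D_ZJ-JD_R$ is Clifford multiplication by $d\chi$, which is supported in $U$ and has norm at most $2$. Hence
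\[ \|D_ZJP\|_2\le\lambda\|P\|_2+2\|\one_UP\|_2. \]
On the range of $1-Q$ we have $|D_Z|\ge2\lambda$, so
\[ \|(1-Q)JP\|_2\le\frac1{2\lambda}\|D_ZJP\|_2\le\frac12\|P\|_2+\frac1\lambda\|\one_UP\|_2. \]
Using $\|\chi P\|_2=\|JP\|_2$, we conclude that
\begin{align*}
\|P\|_2&\le\|(1-\chi)P\|_2+\|QJP\|_2+\|(1-Q)JP\|_2\\
&\le\|\one_UP\|_2+\|Q\|_2+\frac12\|P\|_2+\frac1\lambda\|\one_UP\|_2 .
\end{align*}
Thus $\|P\|_2\le2\|Q\|_2+4\lambda^{-1}\|\one_UP\|_2$. Square this and insert \eqref{neck}.
\end{proof}

The second inequality compares the manifolds $Y_R$ with one another.

\begin{lemma}\label{compare}
There is $c>0$ such that $F_R(\lambda)\le F_S(e^{cS}\lambda)$ whenever $3\le R\le S$ and $\lambda\ge0$.
\end{lemma}

\begin{proof}
By Lemma \ref{geometry}(3), the map $\Phi_S\Phi_R^{-1}$ identifies the $L^2$-de Rham complexes of $Y_R$ and $Y_S$ with one complex $(\Omega,d)$. It carries two Hilbert norms, which differ by a factor of at most $\kappa=e^{CS}$. Let $\bar d\colon\Omega/\ker d\to\Omega$ be the operator induced by $d$. For either norm, the Hodge decomposition and the polar decomposition of $d$ give
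\[ F(d+d^*,\lambda)=\dim_\Gamma\bigl(\ker d/\overline{\im d}\bigr)+2F(\bar d,\lambda). \]
Von Neumann dimensions are unchanged when a norm is replaced by an equivalent invariant Hilbert norm. So the first term is the same for both norms. The two quotient norms on $\Omega/\ker d$ also differ by a factor of at most $\kappa$. Hence a subspace on which $\|\bar dw\|\le\lambda\|w\|$ for one norm satisfies $\|\bar dw\|\le\kappa^2\lambda\|w\|$ for the other. Now apply \eqref{minimax}.
\end{proof}

\subsection{The uniform bound and the limit formula}

\begin{proof}[Proof of Theorem \ref{uniform}]
Let $0<\mu\le e^{-1}$, and define $S\ge3$ by $e^{-S}=\mu^3$. If $R\ge S$, Lemma \ref{cutoff} gives
\[ F_R(\mu)\le C(\mu+\mu^3\mu^{-2})=2C\mu . \]
If $R\le S$, Lemma \ref{compare} and the case $R=S$ of this estimate give
\[ F_R(\mu^{3c+1})=F_R(e^{-cS}\mu)\le F_S(\mu)\le2C\mu. \]
As $F_R$ is nondecreasing, $F_R(\mu^{3c+1})\le2C\mu$ holds in both cases. This is the assertion with $\beta=1/(3c+1)$, for $\lambda\le e^{-(3c+1)}$. The remaining $\lambda\le1$ are covered by the bound $F_R(1)\le2C$ from Lemma \ref{cutoff}.
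\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Let $t\ge1$, and split the spectrum of $|D_R|$ at $t^{-1/4}$. By Theorem \ref{uniform} and Lemmas \ref{heat}(3) and \ref{geometry}(1),
\[ \theta_p^R(t)\le F_R(t^{-1/4})+e^{-(t-1)/\sqrt t}\,\theta_p^R(1)\le Ct^{-\beta/4}, \]
uniformly in $R$. Proposition \ref{smallconv} and dominated convergence therefore give
\[ \lim_{R\to\infty}\int_1^\infty\theta_p^R(t)\,\frac{dt}t=2\int_1^\infty\theta_p(t)\,\frac{dt}t . \]
The same proposition gives $(\zeta_p^R)'(0)\to2\zeta_p'(0)$. Inserting both limits into \eqref{det} and \eqref{antor}, we obtain $\log\TAn(N_R,\rho)\to2\log\TAn(M,\rho)$.
\end{proof}

\end{document}
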